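\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newcommand\pv[1]{\mathsf{#1}}
\newcommand\NN{\mathbb N}
\newcommand\cl[1]{\langle #1\rangle}
\newcommand\Sy{\mathcal S}
\DeclareMathOperator{\gs}{gs}
\DeclareMathOperator{\val}{val}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}

\begin{document}

\title[Uniformization problems for aperiodic monoids]{Some uniformization and synthesis problems for the pseudovariety of aperiodic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that no algorithm decides whether a first-order specification is realized by a counter-free machine. The same holds for every proper pseudovariety of monoids containing the aperiodic ones. It is also undecidable whether a regular relation has a uniformization with first-order definable graph. In contrast, uniformization by a first-order relabelling of positions is decidable, over finite and infinite words.
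\end{abstract}

\keywords{Aperiodic monoids; pseudovarieties; Church's problem; uniformization; first-order logic}
\subjclass{Primary 20M35, 03D05; Secondary 20M07, 68Q70}

\maketitle

\section{Introduction}

A \emph{uniformization} of a relation is a function which is contained in the relation and has the same domain. We consider length-preserving relations between finite or infinite words, viewed as languages over a product alphabet. \emph{Church's problem} asks for a uniformization computed letter by letter, without looking ahead. B\"uchi and Landweber proved that this problem is decidable for regular relations, and that a finite machine suffices whenever there is a solution~\cite{BL}.

One may then ask for a solution in a prescribed pseudovariety. The basic case is the pseudovariety $\pv A$ of aperiodic monoids, which corresponds to first-order logic and to counter-free automata. Filiot, Gauwin and Lhote decide whether a given rational \emph{function} is aperiodic~\cite{FGL}. A relation, however, may have infinitely many uniformizations. When the only freedom is one bit at the end of a finite word, we get the first-order separation problem, which is decidable by Henckell's theorem on pointlike sets~\cite{Hen,PZ}. For general relations, Lhote, Michielini and Skrzypczak showed that no proper pseudovariety of semigroups provides uniformizations for all of its own relations~\cite{LMS19}. They later solved the decision problem for the two-variable fragment of first-order logic~\cite{LMS24}. As far as we know, the decidability of each of the following questions about a regular relation $R$ was open.
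\begin{enumerate}
\item Is $R$ realized by a counter-free machine?
\item Does $R$ have a uniformization whose graph is first-order definable?
\item Does $R$ have a uniformization whose output letters are given by first-order formulas about the input?
\end{enumerate}
The second is the problem of~\cite{LMS24} for full first-order logic. Concerning the first, Rabinovich and Thomas proved that solvable first-order specifications have first-order strategies~\cite{RT}. Such a strategy may read its own earlier outputs, so it need not be counter-free. The specification ``the output alternates'' is an example.

We show that the first two questions are undecidable and that the third is decidable. For the first, we obtain a complete classification: among the pseudovarieties containing $\pv A$, that of all finite monoids is the only one with a decidable Church problem.

Our two constructions with loops bear some resemblance to the method of Costa and Escada~\cite{CE}. They control a Mal'cev operator by reading its defining pseudoidentities as conditions on loops at a single vertex of a graph. The pseudoidentities which they call \emph{permanent}, among them $x^\omega=x^{\omega+1}$, have absorption properties which let these conditions keep their form under iteration and under the addition of a sliding window. Our first construction, on sets of possible outputs, gives an operation which decides the third question. The second, over a sliding window, gives counter-free automata which multiply in an arbitrary finite monoid for as long as they fail to guess the next letter. These automata allow a specification to simulate a larger one of the same form.

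Several ideas are borrowed. The loop operation is related to operators in~\cite{Hen,HRS}, and the induction in Section~\ref{s:explicit} follows the scheme of~\cite{Wil,PZ}. The markers in Section~\ref{s:loops} are a variant of Krieger's~\cite{Kri}. Section~\ref{s:implicit} is in the spirit of the undecidability of regular colourings of automatic graphs~\cite{BFM}. Undecidability by repeated self-simulation appears in~\cite{DRS,JNVWY}, and the elimination of states in Section~\ref{s:church} was suggested by population games~\cite{BDGGG}.

The two constructions with loops are in Section~\ref{s:loops}. The main results are stated in Section~\ref{s:main}, and the remaining sections contain their proofs.

\section{Preliminaries}

For background we refer to~\cite{DG,PP}. Alphabets are finite and nonempty. We write $A^\NN$ for the set of infinite words over $A$, and $A^\infty=A^+\cup A^\NN$. If $w$ is a nonempty finite word, then $w^{(1)}$ is $w$ without its last letter. We put $w^{(0)}=w$ for every word $w$.

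By \emph{definable} we mean definable in first-order logic with the order and the letter predicates. A finite deterministic automaton is \emph{counter-free} if $q\cdot x^n=q$, with $n\ge1$, implies $q\cdot x=q$. By the theorems of Sch\"utzenberger and of McNaughton and Papert, a language of finite words is definable if and only if it is recognized by a monoid in $\pv A$, if and only if it is accepted by a counter-free automaton. A map from a set of words to a finite set is \emph{definable} if its fibres are.

A \emph{regular relation} is a subset of $(A\times B)^\infty$ whose finite and infinite parts are regular. A length-preserving map $f\colon A^\infty\to B^\infty$ is \emph{explicitly definable} if there are first-order formulas $\varphi_b(i)$, for $b\in B$, such that the $i$-th letter of $f(w)$ is $b$ exactly when $w\models\varphi_b(i)$. A uniformization is \emph{explicitly definable} if it is a restriction of such a map, and \emph{implicitly definable} if its graph is a definable language.

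Formulas can be substituted into formulas and relativized to definable sets of positions. So definability is preserved when we cut a word at definable places, replace each factor by a definable value, and apply a definable operation to the resulting word. We use this without further mention.

Let $\equiv_d$ identify the words which satisfy the same sentences of quantifier depth at most $d$. This equivalence has finite index, it is compatible with finite and infinite concatenation, and $u^n\equiv_d u^{n+1}$ for $n\ge2^d$. Whether a formula $\varphi(i)$ of depth at most $d$ holds at the displayed letter of $uav$ depends only on $a$ and on the classes of $u$ and $v$.

A \emph{machine} is a finite complete deterministic automaton over $A$ whose states are labelled in $B$. Its $i$-th output letter is the label of the state reached after $i$ input letters. It \emph{realizes} $R\subseteq(A\times B)^\NN$ if every infinite input is related by $R$ to its output. It is a \emph{$\pv V$-machine} if its transition monoid lies in the pseudovariety $\pv V$.

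Our Turing machines are deterministic and have a one-way tape, initially blank. They move the head at each step, never return to the initial state, and do not fall off the left end in the run from the blank tape. A \emph{configuration of length $n$} is a word describing the first $n$ cells, with the state attached to the scanned cell.

\section{Loops at a single vertex}\label{s:loops}

\subsection{The loop operation}

Let $S$ be a finite semigroup. Let $T$ be the semigroup of nonempty subsets of $S$, and $\mathcal P$ the semigroup of nonempty subsets of $T$. Fix $e\ge1$ such that all $e$-th powers in $T$ and in $\mathcal P$ are idempotent. For $t\in T$ and $U\in\mathcal P$, put
\begin{equation*}
\bar t=\bigcup_{i\ge e}t^i,\qquad U^\sharp=U^e\,\{\bar t\mid t\in U\}\,U^e.
\end{equation*}
Think of $U$ as the choices available on a word $x$. In the middle of $x^\omega$, the word $x$ is a loop at a single context. Hence one choice $t$ is repeated there, an unknown number of times.

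\begin{lema}\label{l:absorb}
We have $UU^\sharp=U^\sharp=U^\sharp U$.
\end{lema}

\begin{proof}
As $\bar t=t\bar t$, we have $U^\sharp\subseteq UU^\sharp\subseteq\dots\subseteq U^eU^\sharp=U^\sharp$. The other equality is dual.
\end{proof}

A subsemigroup of $\mathcal P$ is \emph{closed} if it is stable under $\sharp$. For nonempty $\Lambda\subseteq\mathcal P$, let $\cl\Lambda$ be the least closed subsemigroup containing $\Lambda$.

\begin{lema}\label{l:dichotomy}
Every one-sided ideal of $\cl\Lambda$ is closed. If $U\cl\Lambda=\cl\Lambda=\cl\Lambda U$ for all $U\in\Lambda$, then there is an idempotent $W\in\cl\Lambda$ such that each member of $W$ contains a member of each $U\in\Lambda$.
\end{lema}

\begin{proof}
The first assertion follows from Lemma~\ref{l:absorb}. For the second, write $U\preceq U'$ if each member of $U'$ contains a member of $U$. This preorder is compatible with the product. Since $\bar t$ contains $t^e$ and $t^{e+1}$, we have $U^{3e}\preceq U^\sharp$ and $U^{3e+1}\preceq U^\sharp$.

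Multiplication by $U\in\Lambda$ on either side permutes $\cl\Lambda$, so $U^e$ is the identity $E$ of $\cl\Lambda$. Thus $E\preceq U^\sharp$ and $U\preceq U^\sharp$. Let $W=(\prod_{U\in\Lambda}U^\sharp)^e$, with the factors in any order. Replacing one factor $U^\sharp$ by $U$, and all the others by $E$, we get $U\preceq W$.
\end{proof}

\subsection{Guessing automata}

\begin{prop}\label{p:guess}
Let $I$ be a finite set with at least two elements, and let $N$ be a finite monoid. There is a counter-free automaton over $I\times N$ with a sink, in which every other state $q$ has a guess $\gs(q)\in I$ and a value $\val(q)\in N$, such that:
\begin{enumerate}
\item the initial state is not the sink and has value $1$;
\item if $i=\gs(q)$, then $q\cdot(i,g)$ is the sink;
\item if $i\ne\gs(q)$, then $q\cdot(i,g)$ is not the sink and has value $\val(q)g$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $d\ge1$ with $(|I|-1)^d|N|\le|I|^d$. Order $I^d$, $I^{2d}$ and $N$ linearly, and $I^d\times N$ lexicographically. For $\eta\in I^d$, let $\Theta_\eta$ be the set of words of $I^d$ which differ from $\eta$ at every position. By the choice of $d$, there is a strictly increasing map $\iota_\eta\colon\Theta_\eta\times N\to I^d$.

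For an input $(i_1,g_1)(i_2,g_2)\cdots$, put $W_t=i_{t-2d+1}\cdots i_t$. Call the time $t$ \emph{marked} if $t=0$, or if $t\ge4d$ and $W_{t-d}<W_j$ for all $j\neq t-d$ with $t-2d\le j\le t$. Distinct marked times differ by more than $d$.

A state other than the sink consists of a \emph{base} and a pair $(\theta,s)\in I^d\times N$. The base at time $t$ records:
\begin{itemize}
\item the last $\min(t,4d)$ indices read;
\item the word $\eta$ of indices read since the last marked time, truncated after $d$ letters;
\item the product $g$ of the elements of $N$ read since that time.
\end{itemize}
Initially $s=1$ and $\theta$ is arbitrary. The value of the state is $sg$. If $|\eta|<d$, the guess is the letter of $\theta$ in position $|\eta|+1$. If $|\eta|=d$ and $W_t$ is defined and has a period $p\le d$, the guess is $i_{t+1-p}$. This does not depend on $p$: by the Fine--Wilf theorem, the greatest common divisor of two such periods is a period. In all other cases the guess is a fixed element of $I$.

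A correct guess leads to the sink. Otherwise the base is updated, and the pair changes only on arrival at a marked time. At that moment $|\eta|=d$ and $\theta\in\Theta_\eta$, since all guesses were wrong. We then apply
\begin{equation}\label{eq:update}
(\theta,s)\mapsto(\iota_\eta(\theta,s),sg),
\end{equation}
where $g$ includes the letter just read, and we reset $\eta$ and $g$. Keep only the accessible states. Conditions (1)--(3) hold.

Suppose that $q\cdot x^n=q$, where $q$ is not the sink and $x$ is nonempty. Read a word leading to $q$, followed by $xxx\cdots$. Every guess in this run is wrong, and the set of marked times is ultimately periodic with period $|x|$.

We claim that this set is infinite. Otherwise $|\eta|=d$ from some time on, and so no sufficiently late factor of length $2d+1$ of $i_1i_2\cdots$ has a period at most $d$. Hence $W_j\ne W_{j'}$ for all large $j,j'$ with $0<|j-j'|\le d$. But then $j+d$ is marked for every large $j$ at which $W_j$ takes its least recurring value, a contradiction.

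Therefore the base is ultimately periodic with period $|x|$. As $q$ recurs, all states $q\cdot x^j$ have the same base, and $x$ is a loop at that base. This loop acts on the pairs by a fixed composite of the increasing partial maps~\eqref{eq:update}. A periodic point of an increasing partial map of a chain is fixed, so $q\cdot x=q$.
\end{proof}

\section{Main results and applications}\label{s:main}

\subsection{Uniformization}

The next two theorems are proved in Sections~\ref{s:explicit} and~\ref{s:implicit}, respectively.

\begin{teor}\label{t:explicit}
It is decidable whether a regular relation $R\subseteq(A\times B)^\infty$ has an explicitly definable uniformization. If there is one, it can be computed.
\end{teor}

\begin{teor}\label{t:implicit}
It is undecidable whether a regular relation $R\subseteq(A\times B)^+$ has an implicitly definable uniformization. This holds even if $R$ is definable and $|A|=|B|=3$.
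\end{teor}

\subsection{Church's problem}

We prove the following theorem in Section~\ref{s:church}, using the construction of Section~\ref{s:systems}.

\begin{teor}\label{t:church}
From a finite monoid $N$ and a Turing machine $\mathcal T$, one can compute a definable, topologically closed relation $R\subseteq(A\times B)^\NN$ such that:
\begin{enumerate}
\item if $\mathcal T$ stops, then $R$ is realized by an $\pv A$-machine;
\item if $\mathcal T$ does not stop, then $N$ divides the transition monoid of every machine realizing $R$.
\end{enumerate}
\end{teor}

\begin{cor}\label{c:class}
Let $\pv V$ be a pseudovariety of monoids containing $\pv A$. Realizability of regular relations by $\pv V$-machines is decidable if and only if $\pv V$ consists of all finite monoids.
\end{cor}

\begin{proof}
The ``if'' part is the theorem of B\"uchi and Landweber. For the converse, apply Theorem~\ref{t:church} with $N\notin\pv V$.
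\end{proof}

For example, the corollary covers the monoids whose subgroups are solvable, which correspond to first-order logic with modular quantifiers.

\begin{cor}
The least size of an $\pv A$-machine realizing a first-order sentence, when there is one, has no computable bound in terms of the sentence.
\end{cor}

\begin{proof}
One can test whether a given machine is counter-free and realizes the sentence. A bound would therefore contradict Theorem~\ref{t:church}, with $N$ a nontrivial group.
\end{proof}

We do not settle the corresponding problem for regular specifications and first-order strategies which may read their own outputs, as in~\cite{RT}.

\section{Proof of Theorem~\ref{t:explicit}}\label{s:explicit}

Add to $R$ all pairs whose input is outside the domain of $R$. This does not change the answer, so we assume that the domain is $A^\infty$. Compute a homomorphism $h$ onto a finite $\omega$-semigroup $(S,S_\infty)$ and a set $F\subseteq S\cup S_\infty$ with $R=h^{-1}(F)$; see~\cite{PP}. We use the notation of Section~\ref{s:loops}.

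Let $T_\infty$ be the set of nonempty subsets of $S_\infty$. For $t\in T$, let $t^\infty\in T_\infty$ be the set of infinite products of elements of $t$. It is computable: by Ramsey's theorem, it consists of the products $ss's'\cdots$ with $s,s'$ in the subsemigroup generated by $t$. Put
\begin{equation*}
U^\infty=U^e\{t^\infty\mid t\in U\},\qquad
\cl\Lambda_\infty=\{UW^\infty\mid U,W\in\cl\Lambda\}.
\end{equation*}
Note that $W^\infty=W^eW^\infty$ belongs to $\cl\Lambda_\infty$ for $W\in\cl\Lambda$. In the next statement, $\Lambda$ and $T$ also serve as alphabets.

\begin{prop}\label{p:select}
Let $\Lambda\subseteq\mathcal P$ be nonempty. There is a definable map $\rho$ sending $\Lambda^+$ into $\cl\Lambda$ and $\Lambda^\NN$ into $\cl\Lambda_\infty$, with the following property. For each $t\in T\cup T_\infty$ there is an explicitly definable map $U_1U_2\cdots\mapsto t_1t_2\cdots$ such that, whenever $t\in\rho(U_1U_2\cdots)$, we have $t_i\in U_i$ for all $i$, and the product of the $t_i$ is contained in $t$.
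\end{prop}

\begin{proof}
Call such a sequence $(t_i)$ a \emph{selection for $t$}. We use lexicographic induction on $(|\cl\Lambda|,|\Lambda|)$. All choices below are made by fixed finite tables.

Suppose first that $\Lambda=\{U\}$. A word of length $n<3e$ gets the value $U^n$, and a factorization of $t$ gives a selection. A finite word of length $n\ge3e$ gets the value $U^\sharp$. Write $t=t'\bar t_0t''$, with $t',t''\in U^e$ and $t_0\in U$. Factorize $t'$ on the first $e$ positions and $t''$ on the last $e$, and select $t_0$ elsewhere. The infinite word gets the value $U^\infty$. For $t=t't_0^\infty$, factorize $t'$ on the first $e$ positions and select $t_0$ afterwards.

Suppose next that $U\cl\Lambda=\cl\Lambda=\cl\Lambda U$ for all $U\in\Lambda$. Take $W$ from Lemma~\ref{l:dichotomy}, and give the value $W$ to finite words and $W^\infty$ to infinite ones. As $W$ is a finite semigroup with $W^2=W$, each $t\in W$ has the form $t't_0t''$, with $t',t_0,t''\in W$ and $t_0$ idempotent. On a word of length at least two consider the sequence $t',t_0,\dots,t_0,t_0t''$, and on a single letter consider $t$. For $t=t't_0^\infty\in W^\infty$, consider $t',t_0,t_0,\dots$. Replacing the $i$-th term by a member of $U_i$ contained in it, we get a selection.

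In the remaining case $|\Lambda|\ge2$, and there is $U\in\Lambda$ such that $U\cl\Lambda$ or $\cl\Lambda U$ is a proper subset of $\cl\Lambda$. Suppose it is $\Lambda''=U\cl\Lambda$. Put $\Lambda'=\Lambda\setminus\{U\}$. By Lemma~\ref{l:dichotomy}, the induction hypothesis applies to $\Lambda''$, as well as to $\{U\}$ and $\Lambda'$.

Cut a word $w$ into maximal runs over $\{U\}$ and over $\Lambda'$. Apart from at most one initial run and two final runs, $w$ is a finite or infinite product of factors $x_jy_j$, with $x_j\in\{U\}^+$ and $y_j\in\Lambda'^+$. Each run has a value, by induction. The product of the values of $x_j$ and $y_j$ lies in $\Lambda''$, because the right ideal $\{U\}\cup\Lambda''$ contains $\cl{\{U\}}$. These products form a word over $\Lambda''$, which has a value if it is nonempty. Let $\rho(w)$ be the product, in order, of this value and those of the leftover runs.

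Given $t\in\rho(w)$, factorize $t$ accordingly. Make selections on the leftover runs and on the word over $\Lambda''$. Factorize the $j$-th term of the latter according to the values of $x_j$ and $y_j$, and make selections on these two runs. The result is an explicitly definable selection for $t$. If instead $\cl\Lambda U$ is proper, use factors $y_jx_j$ in the same way.
\end{proof}

Now let $U_a=\{\{h(a,b)\}\mid b\in B\}$ and $\Lambda=\{U_a\mid a\in A\}$. The criterion below is decidable and the preceding construction is effective, so the criterion proves Theorem~\ref{t:explicit}.

\begin{prop}
The relation $R$ has an explicitly definable uniformization if and only if every element of $\cl\Lambda\cup\cl\Lambda_\infty$ has a member contained in $F$.
\end{prop}

\begin{proof}
Suppose the condition holds. Given $a_1a_2\cdots$, choose $t\in\rho(U_{a_1}U_{a_2}\cdots)$ with $t\subseteq F$. The selection for $t$ has terms $\{h(a_i,b_i)\}$, and $b_1b_2\cdots$ is a correct, explicitly definable output.

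Conversely, let $f$ be a uniformization given by formulas of depth at most $d$, with $d\ge1$. Let $\lambda,\mu,\kappa$ range over the $\equiv_d$-classes of finite words, of nonempty finite words, and of arbitrary words, respectively. For $v\in\lambda$, $u\in\mu$ and $v'\in\kappa$, the part $y$ of $f(vuv')$ in the positions of $u$ depends only on $\lambda$, $u$ and $\kappa$. Let $\tau(\lambda,\mu,\kappa)$ be the set of the elements $h(u,y)$, for $u\in\mu$. Then
\begin{equation}\label{eq:tau}
\tau(\lambda,\mu,\mu'\kappa)\,\tau(\lambda\mu,\mu',\kappa)\subseteq\tau(\lambda,\mu\mu',\kappa).
\end{equation}
Say that $\mu$ \emph{supports} $U$ if, for all $\lambda$ and $\kappa$, some member of $U$ is contained in $\tau(\lambda,\mu,\kappa)$. The class of $a$ supports $U_a$. By~\eqref{eq:tau}, if $\mu$ and $\mu'$ support $U$ and $U'$, then $\mu\mu'$ supports $UU'$.

Let $\mu$ support $U$. Take a multiple $n$ of $e$ with $\mu^n=\mu^{n+1}$, and let $\nu=\mu^n$. Then $\nu$ supports $U^e$. Given $\lambda$ and $\kappa$, choose $t\in U$ contained in $\tau(\lambda\nu,\mu,\nu\kappa)$. As $\mu$ is a loop at the context $(\lambda\nu,\nu\kappa)$, inclusion~\eqref{eq:tau} gives $t^i\subseteq\tau(\lambda\nu,\mu^i,\nu\kappa)$ for all $i\ge1$. Hence
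\begin{equation*}
\bar t=\bigcup_{i\ge n}t^i\subseteq\tau(\lambda\nu,\nu,\nu\kappa).
\end{equation*}
Applying~\eqref{eq:tau} to $\nu=\nu^3$, we see that $\nu$ supports $U^\sharp$. Thus every element of $\cl\Lambda$ is supported by some $\mu$. It has a member contained in $F$, since $\tau(1,\mu,1)\subseteq F$.

Finally, let $\mu_0$ and $\mu$ support $U$ and $W$, and define $\nu$ as before. Let $\kappa$ be the class of the infinite products of words of $\mu$. Choose $t'\in UW^e$ contained in $\tau(1,\mu_0\nu,\kappa)$, and $t\in W$ contained in $\tau(\mu_0\nu,\mu,\kappa)$. Every element of $t't^\infty$ equals $h(w,f(w))$ for some $w=u_0u_1u_2\cdots$, with $u_0\in\mu_0\nu$ and $u_i\in\mu$ for $i\ge1$. So the member $t't^\infty$ of $UW^\infty$ is contained in $F$.
\end{proof}

\section{Proof of Theorem~\ref{t:implicit}}\label{s:implicit}

Given a Turing machine, build a machine $\mathcal T$ which simulates it and keeps a unary counter between two end markers. After each simulated step, $\mathcal T$ adds two to the counter. It then traverses the counter, and stops in a \emph{failing} state if the length is odd. The run from the blank tape never fails, and it is undecidable whether it stops. A configuration which is not failing is \emph{terminal} if the machine has stopped or its next move leaves the cells of the configuration. The remaining configurations are \emph{running}.

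A step applies a rule $\tau\colon xy\to x'y'$ to two adjacent cells, with $x\ne x'$ and $y\ne y'$. Code a cell by a string with one bit for each cell symbol and one bit for each rule, followed by a separator $\$$. In a configuration, the only bit of a cell equal to $1$ is that of its symbol.

A running configuration $u$ is turned into its successor by six flips. In the left cell, switch on $\tau$, switch off $x$ and switch on $x'$. In the right cell, switch off $y$ and switch on $y'$. Finally, switch off $\tau$. Let $u=u_0,u_1,\dots,u_6$ be the words obtained. For $1\le i\le5$, the word $u_i$ determines $u$ and $i$.

Let $G$ be the undirected graph whose vertices are these intermediate words, together with the configurations which are neither initial nor failing. Its edges are the pairs $\{u_i,u_{i+1}\}$ in which both words are vertices.

An \emph{input for} a vertex $z$ is obtained by replacing each bit $z_j$ by a factor $a^{p_j}\#$, with $p_j\equiv z_j\pmod2$. Its \emph{full annotation} has $*$ at each $\$$. At each letter of a factor $a^{p_j}\#$, it has the parity of the number of letters $a$ read so far in that factor. The \emph{$j$-th annotation} is the same, except that it has $*$ throughout the $j$-th factor. Let $R$ relate an input for $z$:
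\begin{itemize}
\item to its $j$-th annotation, if flipping $z_j$ gives a neighbour of $z$;
\item to its full annotation, if $z$ is a terminal configuration.
\end{itemize}
Every input for a vertex is in the domain of $R$. The first condition is unchanged when $z_j$ is flipped, and all other bits can be read in the annotation, at the letters $\#$. The correctness of an annotation is a local condition. Hence $R$ is definable.

Suppose that $\mathcal T$ stops. Let $\mathcal U$ be the set of configurations reachable from the initial configuration of the same length. It is a finite union of singletons and of sets obtained by padding a configuration with blanks, so it is definable. For each running configuration $u$, select the edges
\begin{align*}
&\{u_1,u_2\},\ \{u_3,u_4\},\ \{u_5,u_6\}&&\text{if }u\in\mathcal U,\\
&\{u_0,u_1\},\ \{u_2,u_3\},\ \{u_4,u_5\}&&\text{if }u\notin\mathcal U.
\end{align*}
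Every vertex lies on exactly one selected edge, except for the terminal configurations outside $\mathcal U$, which lie on none. Choose the full annotation in the latter case, and otherwise the annotation corresponding to the selected edge. This uniformization is implicitly definable, for the same reasons that $R$ is definable.

Conversely, let $f$ be an implicitly definable uniformization. Its graph is recognized by a monoid satisfying $x^p=x^{p+1}$ for some even $p$. Consider only the inputs with $p_j=p+z_j$. Let $z$ and $z'$ be neighbours differing in the $j$-th bit. Their inputs, paired with the $j$-th annotations, differ only by exchanging $(a,*)^p$ and $(a,*)^{p+1}$. So the graph of $f$ contains both or neither. Thus $f$ determines a matching of $G$ which covers all vertices except possibly terminal configurations.

Call a running configuration $u$ \emph{used} if $\{u_1,u_2\}$ is in the matching. A running initial configuration is used, since $u_1$ then has no other neighbour. If $u$ is used, then $u_3$ is matched with $u_4$, and so $u_5$ must be matched with $u_6$. In particular, $u_6$ is a vertex and hence is not failing. If $u_6$ is running, then it is used, since $(u_6)_1$ cannot be matched with it. Therefore no used configuration leads to a failing one within its cells.

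Suppose that $\mathcal T$ does not stop. Then there is a used configuration $y1^ky'$ at the start of a traversal of the counter $1^k$, where $k\ge p+2$ is even and $y'$ ends with blanks. In the annotated input which shows that it is used, at least $p$ consecutive cells of the counter give identical factors. Inserting one more, we see that $y1^{k+1}y'$ is used. But this configuration leads to a failing one, a contradiction. Hence $R$ has an implicitly definable uniformization if and only if $\mathcal T$ stops.\qed

\section{The systems $\Sy_m$}\label{s:systems}

Fix $N$ and $\mathcal T$ as in Theorem~\ref{t:church}. By adding a step counter, we may assume that $\mathcal T$ either stops or visits infinitely many cells. Let $\Gamma$ be an alphabet containing $0$, $1$ and the symbols used in configurations. Put $K=|\Gamma|+|N|+2$.

\subsection{Blocks and clauses}

The alphabet $A$ consists of:
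\begin{itemize}
\item \emph{opening letters} $[_{\varepsilon\delta}$, with $\varepsilon,\delta\in\{0,1\}$;
\item \emph{data letters} $b=(b_0,\dots,b_K)\in\Gamma\times(\Gamma\cup\{\Box\})^K$, where $\Box\notin\Gamma$;
\item \emph{closing letters}, namely $?$, $!$ and the elements of $N$.
\end{itemize}
A \emph{block of size $\ell$}, or \emph{$\ell$-block}, is an opening letter followed by $\ell$ data letters and a closing letter. Its data letters spell $K+1$ \emph{tracks} $x_0,\dots,x_K$, each of length $\ell$. The block is a \emph{challenge}, a \emph{reset} or an \emph{update} according as it ends with $?$, with $!$ or with an element of $N$.

A \emph{system} has a finite set of variables, including a distinguished variable $\top$, and a set of \emph{clauses} $(a,\varepsilon,\delta,x_0,\dots,x_K)$. Here $a\in A$, the \emph{premise} $x_0$ is a variable, and each \emph{conclusion} $x_k$, for $k\ge1$, is either blank or a variable different from $x_0$. We say that the clause is \emph{attached} to $a$.

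An \emph{assignment} $\sigma$ sends each word of $A^*$ to a set of variables. It satisfies the above clause at a word $w$ ending with $a$ if
\begin{equation*}
x_0\in\sigma(w^{(\varepsilon)})\implies x_k\in\sigma(w^{(\delta)})\text{ for some }k\ge1.
\end{equation*}
It is a \emph{solution on} a prefix-closed set $D$ if $\top\in\sigma(w)$ for all $w\in D$, and at each nonempty $w\in D$ it satisfies the clauses attached to the last letter of $w$.

\subsection{The rules}

Let $m\ge2$ and $\ell=\ell(m)=2^m-1$. The \emph{principal variables} of $\Sy_m$ are
\begin{equation*}
P,\quad Z,\quad V_s,\quad E_k,\quad L_{k,j,\gamma},\quad H_y,
\end{equation*}
where $s\in N$, $1\le k\le K$, $1\le j\le\ell$, $\gamma\in\Gamma$, and $y$ is a configuration of length $m$. Let $y_0$ be the initial configuration of length $m$.

Informally, $P$ is an obligation to know the product of the updates, which is displayed by the $V_s$. The variables $E_k$ and $L_{k,j,\gamma}$ spell a bet on the $k$-th track of the next block. A correct bet lifts the obligation. A bet on the premise of a challenge instead raises $Z$, which keeps the obligation in force through the next update.

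A set of variables \emph{deviates in row $k$} from a word $x$ of length $\ell$ if it contains some $L_{k,j,\gamma}$ with $\gamma$ different from the $j$-th letter of $x$. Suppose that $w=v\beta$, where $\beta$ is an $\ell$-block with opening letter $[_{\varepsilon\delta}$ and tracks $x_0,\dots,x_K$. Put $\sigma_0=\sigma(v)$. Put $\sigma_1=\emptyset$ if $v$ is empty or ends with an $\ell$-block, and $\sigma_1=\sigma(v^{(1)})$ otherwise. We call $\sigma_\varepsilon$ the \emph{premise view} and $\sigma_\delta$ the \emph{conclusion view}.

In the following rules for a nonempty word $w$, a variable $X$ stands for $X\in\sigma(w)$, and $X^-$ stands for $X\in\sigma(w^{(1)})$.
\begin{enumerate}[(R1)]
\item $P\Rightarrow\bigvee_sV_s$, \ $P\Rightarrow\bigvee_kE_k$, and $E_k\Rightarrow\bigvee_\gamma L_{k,j,\gamma}$ for all $k,j$.
\item $H_y\Rightarrow H_{y'}$ if $y'$ is the successor of $y$. If the next move from $y$ leaves its $m$ cells, then $H_y$ is false.
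\item $Z^-\Rightarrow P$. Unless $w$ ends with an $\ell$-block, $P^-\Rightarrow P$. Unless $w$ ends with an $\ell$-update or an $\ell$-reset, $Z^-\Rightarrow Z$ and $V_s\Rightarrow V_s^-$.
\item If $w$ ends with an $\ell$-update with closing letter $g$, then $V_s\Rightarrow\bigvee_{s'g=s}V_{s'}^-$. If $w$ ends with an $\ell$-reset, then $P\vee H_{y_0}$ holds, and $V_s$ is false for $s\ne1$.
\item If $w$ ends with an $\ell$-challenge or an $\ell$-update, and for some $k$ the conclusion view deviates in row $k$ from $x_k$, then $P$ holds.
\item If $w$ ends with an $\ell$-challenge, and for some $k$ the premise view contains $E_k$ and does not deviate in row $k$ from $x_0$, then $Z$ holds.
\end{enumerate}

\subsection{From rules to clauses}

We add auxiliary variables. Their values at $w$ are prescribed according to the last letter of $w$:
\begin{equation*}
\begin{array}{l|l|l}
 & \text{opening letter }[_{\varepsilon\delta} & \text{data letter }b\\ \hline
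C_0 & \text{true} & \text{false}\\
C_j & \text{false} & C_{j-1}^-\\
X_{k,j,\gamma} & (L^\delta_{k,j,\gamma})^- & X_{k,j+1,\gamma}^-\\
Y_{k,j,\gamma} & (L^\varepsilon_{k,j,\gamma})^- & Y_{k,j+1,\gamma}^-\\
G_k & (E_k^\varepsilon)^- & G_k^-\\
X_k & \text{false} & X_k^-\vee\bigvee_{\gamma\ne b_k}X_{k,1,\gamma}^-\\
Y_k & \text{false} & Y_k^-\vee\bigvee_{\gamma\ne b_0}Y_{k,1,\gamma}^-
\end{array}
\end{equation*}
Here $1\le j\le\ell$, and a term with index $\ell+1$ is false. All variables of the table are false at closing letters. Variables $\bar C_j$ obey the recurrence of the $C_j$ with true and false interchanged, also at closing letters. We have written $L^0=L$ and $E^0=E$. The variables $L^1$ and $E^1$, with the same subscripts, are false if $w$ ends with an $\ell$-block, and equal $L^-$ and $E^-$ otherwise.

At a closing letter, $C_\ell^-$ says that an $\ell$-block ends, and $\bar C_\ell^-$ says the opposite. To impose an implication only at the end of $\ell$-blocks of certain kinds, attach it to their closing letters with the extra conclusion $\bar C_\ell^-$. To impose it everywhere else, attach it to those letters with the extra conclusion $C_\ell^-$, and unchanged to all other letters.

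The variables $X_{k,j,\gamma}$ and $Y_{k,j,\gamma}$ load the two views at an opening letter and shift them along the data letters, while $X_k$ and $Y_k$ accumulate the deviations. So the implications in (R5) and (R6) become $X_k^-\Rightarrow P$ and $G_k^-\Rightarrow Z\vee Y_k^-$.

An equivalence $X\Leftrightarrow\bigvee_iX_i$ is written as $X\Rightarrow\bigvee_iX_i$ together with all $X_i\Rightarrow X$. An unconditional disjunction gets the premise $\top$, and falsity is an empty disjunction. Finally, each $X^-$ is made into a new variable. It is tied to $X$, at every letter, by the clause $X\Rightarrow X^-$ with $(\varepsilon,\delta)=(1,0)$ and the clause $X^-\Rightarrow X$ with $(\varepsilon,\delta)=(0,1)$. All other clauses have $\varepsilon=\delta=0$. No clause needs more than $K$ conclusions, and none has its premise among them. This defines $\Sy_m$.

\begin{lema}\label{l:rules}
Let $D\subseteq A^*$ be prefix-closed.
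\begin{enumerate}
\item A solution of $\Sy_m$ on $D$ obeys the rules at every word of $D$ which begins with an $\ell$-reset.
\item A definable assignment of the principal variables which obeys the rules at the nonempty words of $D$ extends to a definable solution on $D$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) The first opening letter gives the $C_j$ and $\bar C_j$ their intended values. The other auxiliary variables have their intended values from the end of the reset on, and (R5) and (R6) do not concern the reset itself.

(2) Make $\top$ true everywhere. At the empty word, make the $\bar C_j$ true and the other auxiliary variables false, and then follow the recurrences. Each auxiliary value depends only on the letters and principal variables within a bounded distance of the last position or of the last letter which is not a data letter. So it is definable.
\end{proof}

\subsection{Legal words}

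Identify each variable of $\Sy_m$ with a word $fy\in\Gamma^{c+m}$. The prefix $f\in\Gamma^c$ codes its name, its superscripts and its subscripts $k,\gamma,s$. This code and its length $c$ do not depend on $m$. The suffix $y\in\Gamma^m$ is the binary expansion of $j$, or the configuration, or $0^m$ if the variable has neither subscript.

Put $m'=\ell(m)-c$, so that the variables of $\Sy_{m'}$ have length $\ell(m)$. Fix $m_0\ge2$ such that $m'>m$ for all $m\ge m_0$.

The \emph{code} of a clause $(a,\varepsilon,\delta,x_0,\dots,x_K)$ is the word $a\beta$, where $\beta$ is the challenge with opening letter $[_{\varepsilon\delta}$ and tracks $x_0,\dots,x_K$. Blank conclusions are written as powers of $\Box$. The set $\mathcal C$ of codes of the clauses of all systems $\Sy_m$, with $m\ge m_0$, is effectively definable. Indeed, the clauses fall into finitely many schemes. Each scheme fixes $a$, $\varepsilon$, $\delta$ and the prefixes of length $c$. It relates the suffixes by equality, by binary successor or by one step of $\mathcal T$. It may also test whether a suffix is a binary numeral, whether it represents $0$, $1$ or $2^m-1$, and whether it is a configuration, the initial one, or one whose next move leaves its cells. These are first-order conditions on parallel tracks.

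A word is \emph{legal} if:
\begin{itemize}
\item each challenge in it is preceded by a letter with which it forms a word of $\mathcal C$;
\item each update in it has $\delta=0$ and $x_1\in f_\top0^*$, where $f_\top$ is the prefix coding $\top$.
\end{itemize}
The set $D$ of legal words is definable and prefix-closed. If $v,w\in D$ and $v$ ends with a closing letter, then $vw\in D$. Let $D_m$ be the set of legal words in which all blocks have size at least $\ell(m)$.

\section{Proof of Theorem~\ref{t:church}}\label{s:church}

In the next two propositions, $m\ge m_0$ and $\ell=\ell(m)$.

\begin{prop}\label{p:down}
If $\Sy_{m'}$ has a definable solution on $D$, then so does $\Sy_m$.
\end{prop}

\begin{proof}
Let $\sigma'$ be the given solution. Consider an $\ell$-challenge or $\ell$-update which follows a prefix $v$ in a legal word. Call it \emph{active} if it is an update or if $x_0\in\sigma'(v^{(\varepsilon)})$. An active block has a track $x_k\in\sigma'(v^{(\delta)})$ with $k\ge1$. For an update, this is because $x_1=\top$. For a challenge, it is because the block codes a clause of $\Sy_{m'}$ attached to the last letter of $v$. The \emph{index} of the block is $(k,x_k)$, for the least such $k$.

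Apply Proposition~\ref{p:guess} to $N$ and to the set $I$ of pairs $(k,x)$, where $1\le k\le K$ and $x$ is a variable of $\Sy_{m'}$.

We define the principal variables at $w$. They are all false if $w$ is illegal or contains no $\ell$-reset. Otherwise, cut the part of $w$ following the last $\ell$-reset after each $\ell$-update. This gives $w_1\cdots w_pw'$, where $w'$ contains no $\ell$-update. Let $g_j$ be the last letter of $w_j$, and $i_j$ the index of the first active block of $w_j$. Let $q$ be the state of the guessing automaton after $(i_1,g_1)\cdots(i_p,g_p)$.

If $q$ is the sink, or if $w'$ has an active block and the first one has index $\gs(q)$, then all principal variables are false. Otherwise, let $\gs(q)=(k,x)$. The true principal variables are then:
\begin{itemize}
\item $P$, $V_{\val(q)}$ and $E_k$;
\item the $L_{k,j,\gamma}$ which spell $x$, if $x\in\sigma'(w)$, and all $L_{k,j,\gamma}$ with this $k$, if $x\notin\sigma'(w)$;
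\item $Z$, if $w'$ contains an active block.
\end{itemize}
This assignment $\sigma$ is definable, because $\sigma'$ is definable and the automaton is counter-free. By Lemma~\ref{l:rules}, it remains to check the rules on legal words.

Rules (R1) and (R2) are clear. The variable $P$ is true after each $\ell$-reset and becomes true nowhere else. It is lost only at the end of a block which has index $\gs(q)$ and is the first active block since the last $\ell$-update or $\ell$-reset. Just before that moment, $Z$ is false. With Proposition~\ref{p:guess}, this gives (R3) and (R4).

For (R5) and (R6), let $w=v\beta$, where $\beta$ is an $\ell$-challenge or an $\ell$-update. We may assume that the view in question contains a principal variable. Then it is taken at $v$ or $v^{(1)}$, and no $\ell$-block ends strictly between that prefix and $w$. So $P\in\sigma(w^{(1)})$, and the state $q$ is the same at $w^{(1)}$ as at that prefix. Write $\gs(q)=(k,x)$.

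If $P\notin\sigma(w)$, then $\beta$ has index $(k,x)$. Thus $x=x_k\in\sigma'(v^{(\delta)})$. The conclusion view spells exactly $x_k$ in row $k$, and has no variable in the other rows. This proves (R5).

Under the hypothesis of (R6), the premise view does not contain all $L_{k,j,\gamma}$. Hence $x\in\sigma'(v^{(\varepsilon)})$, and $x=x_0$. So $\beta$ is active. Its index differs from $\gs(q)$, since the premise of a clause is not among its conclusions. Therefore $Z\in\sigma(w)$.
\end{proof}

\begin{prop}\label{p:up}
Suppose that $\mathcal T$ does not stop. Let $\alpha\colon A^*\to M$ be a homomorphism into a finite monoid which $N$ does not divide. If $\Sy_m$ has a solution on $D_m$ which factors through $\alpha$, then $|M|>\ell$, and $\Sy_{m'}$ has a solution on $D_{m'}$ which factors through $\alpha$.
\end{prop}

\begin{proof}
Let $\sigma$ be the given solution and $b$ a data letter. We have $C_\ell\in\sigma([_{00}b^i)$ if and only if $i=\ell$. So the elements $\alpha(b^i)$, for $0\le i\le\ell$, are distinct, and $|M|>\ell$.

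A \emph{round} is a legal word $w\beta$, where $w\in D_{m'}$ and $\beta$ is an $\ell$-challenge or $\ell$-update whose tracks $x_1,\dots,x_K$ are blank or variables of $\Sy_{m'}$. Note that $w$ contains no $\ell$-block. Fix an $\ell$-reset $r$. Every word formed by $r$ followed by rounds lies in $D_m$. By Lemma~\ref{l:rules}, the rules hold along it from $r$ on.

Let $\Omega$ be the set of such words $v$ which end with $r$ or with an update, and satisfy $P\in\sigma(v)$. As $\mathcal T$ leaves the first $m$ cells, (R2) gives $H_{y_0}\notin\sigma(r)$. So $r\in\Omega$, by (R4). For $v\in\Omega$, rules (R1), (R3) and (R4) show that
\begin{equation}\label{eq:value}
V_s\in\sigma(v)\iff s\text{ is the product of the closing letters of the $\ell$-updates of }v.
\end{equation}

Let $z$ be a possibly empty product of rounds, each ending with a challenge. Call $z$ \emph{safe} if $P\in\sigma(vz)$ for all $v\in\Omega$, and put
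\begin{equation*}
M_z=\{\alpha(v)\mid v\in\Omega,\ Z\notin\sigma(vz)\}.
\end{equation*}
The empty word is safe. Fix a safe $z$ with $|M_z|$ minimum.

For a variable $x$ of $\Sy_{m'}$, let $x\in\sigma'(w)$ if there are $v\in\Omega$ and $k$ such that $Z\notin\sigma(vz)$, and $\sigma(vzw)$ contains $E_k$ and does not deviate in row $k$ from $x$. The assignment $\sigma'$ factors through $\alpha$.

We claim that, for every round $w\beta$,
\begin{equation}\label{eq:claim}
x_1,\dots,x_K\notin\sigma'(w^{(\delta)})\implies P\in\sigma(vzw\beta)\text{ for all }v\in\Omega.
\end{equation}
If $Z\in\sigma(vz)$, this follows from (R3). Suppose that $Z\notin\sigma(vz)$. The conclusion view is $\sigma(vzw^{(\delta)})$, because $w$ is nonempty when $\delta=1$. It contains $P$, by safety and (R3), and so it contains some $E_k$. It deviates in row $k$ from $x_k$. Indeed, this follows from the definition of $\sigma'$ if $x_k$ is a variable, and from (R1) if $x_k$ is blank. Now (R5) proves the claim.

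Suppose that $\sigma'$ violates a clause at $w\in D_{m'}$, and let $\beta$ be the challenge in the code of that clause. Then $w\beta$ is a round, and $z'=zw\beta$ is safe by~\eqref{eq:claim}. By (R3), we have $M_{z'}\subseteq M_z$. Let $v$ witness that $x_0\in\sigma'(w^{(\varepsilon)})$. Rule (R6) gives $Z\in\sigma(vz')$. As $\sigma$ factors through $\alpha$, we get $\alpha(v)\in M_z\setminus M_{z'}$, contrary to the choice of $z$.

Suppose finally that $\top\notin\sigma'(w)$ for some $w\in D_{m'}$. For $g\in N$, let $\beta_g$ be an $\ell$-update with $\delta=0$, closing letter $g$, $x_1=\top$, and $x_2,\dots,x_K$ blank. Put $u_g=zw\beta_g$. By~\eqref{eq:claim}, we have $\Omega u_g\subseteq\Omega$. Hence all words $ru_{g_1}\cdots u_{g_p}$ lie in $\Omega$. By~\eqref{eq:value}, the rule
\begin{equation*}
\alpha(u_{g_1}\cdots u_{g_p})\mapsto g_1\cdots g_p\qquad(p\ge0)
\end{equation*}
is a well-defined homomorphism from a submonoid of $M$ onto $N$. This contradicts the hypothesis. So $\sigma'$ is a solution on $D_{m'}$.
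\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{t:church}]
Let $B$ consist of the sets of variables of $\Sy_{m_0}$ which contain $\top$. Let $R$ be the set of words $(a_1,b_1)(a_2,b_2)\cdots$ with the following property. Whenever $t\ge2$ and $a_1\cdots a_t$ is legal, every clause of $\Sy_{m_0}$ attached to $a_t$ with $x_0\in b_{t-\varepsilon}$ has a conclusion in $b_{t-\delta}$. This relation is closed and effectively definable. Put $m_{i+1}=m_i'$, which defines an increasing sequence.

Suppose that $\mathcal T$ stops, and choose $i$ such that its run fits in $m_i$ cells. In $\Sy_{m_i}$, make $H_y$ true at all words for the configurations $y$ of that run, and make all other principal variables false. The rules hold, so $\Sy_{m_i}$ has a definable solution on $D$, by Lemma~\ref{l:rules}. Applying Proposition~\ref{p:down} repeatedly, we get a definable solution $\sigma$ of $\Sy_{m_0}$ on $D$. It factors through a finite aperiodic monoid. The right Cayley graph of that monoid, labelled by $\sigma$, is an $\pv A$-machine realizing $R$.

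Suppose that $\mathcal T$ does not stop, and that $R$ is realized by a machine whose transition monoid $M$ is not divided by $N$. Let $\sigma(w)$ be the label of the state reached after the word ${!}\,w$. This word is legal whenever $w$ is. Hence $\sigma$ is a solution of $\Sy_{m_0}$ on $D$, and it factors through the transition homomorphism. By Proposition~\ref{p:up} and induction, $|M|>\ell(m_i)$ for all $i$. This is impossible, since $M$ is finite.
\end{proof}

\end{document}
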